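\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\newcommand{\I}{{\rm i}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\QED}{\mbox{}\hfill$\Box$}

\begin{document}

\title{Unbounded growth of two-dimensional viscous flows
with bounded initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a solution of the unforced two-dimensional Navier-Stokes
equations with smooth and bounded initial velocity need not remain
bounded as $t \to \infty$. In the plane, and in every smooth exterior
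domain with no-slip boundary conditions, we construct arbitrarily small
perturbations of the rest state, or of any Oseen vortex, for which the
maximal speed exceeds a multiple of $\log t$ at all large times. For
plane flows with vorticity in the Lorentz space $L^{2,q}$, we prove that
the optimal growth rate is $(\log t)^{1-1/q}$. Unboundedness is in fact
generic among data that vanish at infinity and have a finite Dirichlet
integral. In the plane, the generic solution comes locally close to
every uniform stream. In an exterior domain, its Dirichlet integral is
unbounded in time.
\end{abstract}

\section{Introduction}\label{sec1}

Throughout this paper, $\Omega$ is either the plane $\R^2$ or a smooth
exterior domain, by which we mean the connected complement of a nonempty
compact obstacle with smooth boundary. We study the unforced
Navier-Stokes equations with unit viscosity,
\begin{equation}\label{NS}
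  \left\{\begin{array}{ll}
  \partial_t u + (u\cdot\nabla)u \,=\, \Delta u - \nabla p~,
  \quad \div u \,=\, 0~, \quad & x \in \Omega\,,~ t > 0\,, \\
  u(x,t) \,=\, 0~, & x \in \partial\Omega\,,~ t > 0\,, \\
  u(x,0) \,=\, u_0(x)~, & x \in \Omega\,.
  \end{array}\right.
\end{equation}
The vorticity is $\omega = \partial_1u_2 - \partial_2u_1$. We write
$x^\perp = (-x_2,x_1)$, $\nabla^\perp = (-\partial_2,\partial_1)$,
$e_1 = (1,0)$, and $B_r = B(0,r)$. We fix $\rho \ge 1$ with
$\R^2\setminus\Omega \subset B_{\rho/2}$, and a smooth radial function
$\chi : \R^2 \to [0,1]$ equal to $0$ on $B_\rho$ and to $1$ outside
$B_{2\rho}$.

A flow of finite energy is controlled for all times by the energy
inequality, and it eventually comes to rest. The simplest data of
infinite energy are
\begin{equation}\label{init}
  u_0 \,=\, \alpha\chi\Theta_0 + v_0~, \qquad
  \Theta_0(x) \,=\, \frac{x^\perp}{2\pi|x|^2}
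  \Bigl(1 - e^{-|x|^2/4}\Bigr)~,
\end{equation}
where $\Theta_0$ is the Oseen vortex and $\alpha \in \R$. In the plane,
all solutions with integrable vorticity converge to a spreading Oseen
vortex \cite{GW}. In exterior domains, the same behavior was obtained
for small $\alpha$ and finite-energy perturbations $v_0$ by Iftimie,
Karch, and Lacave \cite{IKL} and by Gallay and Maekawa \cite{GM}. The
latter authors point out the lack of a priori bounds that are uniform in
time, and they work instead with an estimate that grows logarithmically.

The same difficulty arises in the two larger classes in which flows of
infinite energy are usually studied: bounded velocity fields, and fields
with a finite Dirichlet integral. For bounded data in the plane, Giga,
Matsui, and Sawada \cite{GMS} proved global existence with a doubly
exponential bound on $\|u(t)\|_{L^\infty}$. This was lowered to an
exponential by Sawada and Taniuchi \cite{ST}, and to a polynomial by
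Zelik \cite{Ze}. Gallay's refinement of Zelik's method gives the
following statement.

\begin{thm}\label{known} {\rm \cite{GMS,Ze,Ga}}
Let $\Omega = \R^2$, and let $u_0 \in W^{1,\infty}(\R^2)^2$ be
divergence-free. Then \eqref{NS} has a unique global mild solution,
which is smooth for $t > 0$. For some universal constant $K_0$,
\begin{equation}\label{linear}
  \|u(t)\|_{L^\infty} \,\le\, K_0\|u_0\|_{L^\infty}
  \bigl(1 + t\|\omega_0\|_{L^\infty}\bigr)~, \qquad t \ge 0~.
\end{equation}
\end{thm}

These works leave open whether the velocity can really grow. No force
acts on the fluid, and the vorticity obeys the maximum principle.
Moreover, Gallay and Slijep\v{c}evi\'c \cite{GS} proved that the solution
stays bounded whenever the flow is periodic in one direction. To our
knowledge, no example of an unbounded solution was known. Our main
result provides one, both in the plane and in exterior domains.

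Call a vector field {\it admissible} if it is divergence-free, belongs
to $W^{3,\infty}(\R^2)^2$, and vanishes on $B_\rho$. For admissible
$u_0$, let $\bar u$ be the plane solution given by Theorem~\ref{known}.
If $\Omega$ is an exterior domain, there is exactly one solution $u$ of
\eqref{NS} such that
\begin{equation}\label{class}
  u - \bar u \,\in\, C^0([0,\tau];L^2(\Omega)^2) \cap
  L^2(0,\tau;H^1(\Omega)^2)~, \qquad \hbox{for all } \tau > 0~,
\end{equation}
see Section~\ref{sec3}, and this is the solution we consider. Like the
mild formulation, condition \eqref{class} rules out flows driven by a
pressure gradient at infinity. We refer to \cite{Abe,MS} for the general
theory of bounded data in exterior domains.

\begin{thm}\label{main}
There is a universal constant $c > 0$ with the following property. Let
$\Omega$ be the plane or a smooth exterior domain, let $\alpha \in \R$,
and let $0 < \epsilon \le 1$. There exists a smooth admissible field
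$v_0$ with $\|v_0\|_{W^{3,\infty}} \le \epsilon$ such that the solution
of \eqref{NS} with initial data \eqref{init} satisfies
\begin{equation}\label{growth}
  \|u(t)\|_{L^\infty(\Omega)} \,\ge\, c\,\epsilon\log t~,
  \qquad \hbox{for all sufficiently large } t~.
\end{equation}
\end{thm}

The proof gives the same lower bound for the uniformly local $L^2$ norm
used in \cite{Ze,Ga}. Taking $\alpha = 0$, we see that a fluid at rest is
not Lyapunov stable in the uniform topology.

We do not close the gap between \eqref{linear} and \eqref{growth} for
general bounded data. We do find the exact rate when the vorticity lies
in a Lorentz space $L^{2,q}$. Recall that $\|f\|_{L^{2,q}}$ is the norm
of $s^{1/2}f^*(s)$ in $L^q(\D s/s)$, where $f^*$ is the decreasing
rearrangement of $|f|$. The case $q = 2$ is that of a finite Dirichlet
integral.

\begin{thm}\label{sharp}\quad\\
{\bf 1.} Let $\Omega = \R^2$ and $1 \le q \le \infty$. If $u_0$ is as in
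Theorem~\ref{known} and $m = \|\omega_0\|_{L^{2,q}} < \infty$, then
\begin{equation}\label{upper}
  \|u(t)\|_{L^\infty} \,\le\, 2\|u_0\|_{L^\infty} +
  C_q\,m\bigl(\log(2+m^2t)\bigr)^{1-\frac1q}~, \qquad t \ge 0~.
\end{equation}
{\bf 2.} Let $1 < q \le \infty$, let $\Omega,\alpha,\epsilon$ be as in
Theorem~\ref{main}, and let $\delta(t) \to 0$ as $t \to \infty$. There
exists a smooth admissible field $v_0$, tending to zero at infinity, with
$\|v_0\|_{W^{3,\infty}} + \|\nabla v_0\|_{L^{2,q}} \le \epsilon$, such
that the solution with initial data \eqref{init} satisfies
\[
  \|u(t_k)\|_{L^\infty(\Omega)} \,\ge\, \delta(t_k)
  (\log t_k)^{1-\frac1q}
\]
for some sequence $t_k \to \infty$.
\end{thm}

Thus, in the plane, the condition $\omega_0 \in L^{2,q}$ prevents growth
if and only if $q = 1$.

In these examples the large velocities occur farther and farther away.
Our last result concerns what happens at a fixed location, and it shows
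that unboundedness is typical. Let $Y$ be the completion of the space of
smooth, compactly supported admissible fields for the norm
\[
  \|v\|_Y \,=\, \|v\|_{W^{3,\infty}} + \|\nabla v\|_{L^2}~.
\]
All elements of $Y$ are admissible and tend to zero at infinity.

\begin{thm}\label{generic}
Fix $\Omega$ and $\alpha \in \R$. For all $v_0$ in a dense $G_\delta$
subset of $Y$, the solution with initial data \eqref{init} behaves as
follows.\\[1mm]
{\bf 1.} If $\Omega = \R^2$, then for every $\xi \in \R^2$ there is a
sequence $t_k \to \infty$ such that $u(\cdot,t_k) \to \xi$ uniformly on
compact sets. In particular, $\limsup_{t\to\infty}|u(x,t)| = \infty$ at
every point $x$.\\[1mm]
{\bf 2.} If $\Omega$ is an exterior domain, then
$\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2(\Omega)} = \infty$.
\end{thm}

The second statement is an effect of the no-slip condition, since in the
plane the Dirichlet integral is nonincreasing. It shows that Leray's a
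priori bound on the Dirichlet integral of steady exterior flows \cite{Le}
has no time-dependent counterpart, even for arbitrarily small data. None
of this conflicts with \cite{GM,IKL}, because our perturbations have
infinite energy.

All three lower bounds come from one construction. A circular vortex
with a rigidly rotating core can carry a smaller circular vortex around
without deforming it. For the Euler equations, superpositions of this
kind are a known source of time-periodic and quasi-periodic solutions,
see \cite{CF} for vortices in translation and \cite{EFR} for vortices in
rotation. We nest $n$ such vortices, so that the innermost one moves on
a system of epicycles. The $n$ orbital velocities have equal size. They
alternate in sign at time $0$, and they all point in the same direction
at a prescribed time $T$. Such a configuration may be very unstable, but
viscosity perturbs it only by exponentially small terms. This is what
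allows us to take $n$ of order $\log T$.

The nested vortices are built in Section~\ref{sec2}. In
Section~\ref{sec3} we show that distant flows evolve almost
independently, and in Section~\ref{sec4} we deduce Theorems~\ref{main}
and \ref{sharp}. In Section~\ref{sec5} we prove that a flow with bounded
Dirichlet integral cannot screen the obstacle from a fast stream for a
long time. Theorem~\ref{generic} follows in Section~\ref{sec6}.

\section{Nested vortices}\label{sec2}

In this section $C$ and $\kappa$ denote positive universal constants,
which may change from line to line. Fix a smooth function
$\phi : [0,\infty) \to [0,1]$ with $\phi = 1$ on $[0,1/2]$ and
$\phi = 0$ on $[1,\infty)$, and set
\[
  V(x) \,=\, \phi(|x|)\,x^\perp~, \qquad V_s \,=\, e^{s\Delta}V~.
\]
Since $V$ has a radial, compactly supported stream function, $V_s$ is a
Schwartz field of the form $\phi_s(|x|)x^\perp$. We have $|V_s| \le 1$,
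and the $L^p$ norms of $V_s$ and of its derivatives are bounded
uniformly in $s \ge 0$.

\begin{lem}\label{heat}
For $0 < s \le 1$,
\[
  |V_s(x) - x^\perp| \,\le\, Ce^{-\kappa/s} \quad \hbox{if } |x| \le 2/5~,
  \qquad
  |V_s(x)| \,\le\, Ce^{-\kappa|x|^2/s} \quad \hbox{if } |x| \ge 2~.
\]
\end{lem}

\noindent{\bf Proof.} The heat kernel $G_s$ preserves linear functions,
so
\[
  V_s(x) - x^\perp \,=\, \int_{|y|\ge 1/2}G_s(x-y)
  \bigl(V(y)-y^\perp\bigr)\dd y~.
\]
If $|x| \le 2/5$, then on the domain of integration $|x-y| \ge 1/10$ and
$|V(y)-y^\perp| \le 5|x-y|$. This gives the first bound. If $|x| \ge 2$
and $|y| \le 1$, then $|x-y| \ge |x|/2$. Hence
$|V_s(x)| \le (4s)^{-1}e^{-|x|^2/(16s)}$, which gives the second one.
\QED

\medskip
Let $n \ge 1$ be an integer, and assume that
\begin{equation}\label{nT}
  T \,\ge\, 17^{4n}~.
\end{equation}
For $1 \le j \le n$ we define
\[
  \lambda_j \,=\, \frac{17^j\pi}{T}~, \qquad R_j \,=\, \frac{1}{\lambda_j}~,
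  \qquad \Lambda_j \,=\, \lambda_1 + \dots + \lambda_j~,
\]
and we set $\Lambda_0 = 0$. Note that $T^{3/4}/\pi \le R_j \le T$. Since
$17$ is odd, we also have $e^{\I\Lambda_jT} = (-1)^j$. We identify $\R^2$
with $\mathbb{C}$, so that $x^\perp = \I x$, and we define the centers
$z_1(t),\dots,z_{n+1}(t)$ by
\begin{equation}\label{centers}
  z_{j+1}(t) - z_j(t) \,=\, d_j(t) \,:=\,
  \frac{(-1)^j}{4\I\Lambda_j}\,e^{\I\Lambda_jt}~.
\end{equation}
The first center $z_1$ is constant, and is chosen so that
$z_{n+1}(T) = 0$. The orbital velocities are
\begin{equation}\label{orbital}
  \dot d_j(t) \,=\, \Lambda_jd_j(t)^\perp \,=\,
  \frac{(-1)^j}{4}\,e^{\I\Lambda_jt} \,=\, \frac14\,e^{\I\Lambda_j(t-T)}~.
\end{equation}
Exchanging the order of summation, we find
$\sum_{k<j}\lambda_k(z_j-z_k)^\perp = \sum_{l<j}\Lambda_ld_l^\perp =
\dot z_j$. Therefore
\begin{equation}\label{rigid}
  \sum_{k<j}\lambda_k(x-z_k)^\perp \,=\, \dot z_j +
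  \Lambda_{j-1}(x-z_j)^\perp~, \qquad 1 \le j \le n+1~.
\end{equation}
Since $|d_l| \le R_l/4$, we have $|z_j-z_k| \le \frac{17}{64}R_k$ for
$k < j \le n+1$. As $\frac{17}{64}+\frac{2}{17} < \frac25$, it follows
that, at all times,
\begin{equation}\label{nested}
  B(z_j,2R_j) \,\subset\, B(z_k,\tfrac25R_k)~, \qquad k < j \le n~.
\end{equation}
Our approximate solution is
\[
  U \,=\, \sum_{j=1}^nU_j~, \qquad
  U_j(x,t) \,=\, V_{t/R_j^2}\Bigl(\frac{x-z_j(t)}{R_j}\Bigr)~.
\]
We write $\NN(u) = \partial_tu + (u\cdot\nabla)u - \Delta u$.

\begin{prop}\label{block}
Assume \eqref{nT}, and let $0 \le t \le 2T$.\\[1mm]
{\bf 1.} The field $U(0)$ is smooth and compactly supported, and
\begin{equation}\label{U0}
  \|U(0)\|_{W^{3,\infty}} \,\le\, C~, \qquad
  \|\nabla U(0)\|_{L^{2,q}} \,\le\, Cn^{1/q}~, \quad 1 \le q \le \infty~.
\end{equation}
{\bf 2.} We have $\|U(t)\|_{L^2} \le CT$ and
$\|U(t)\|_{W^{2,\infty}} + \|\partial_tU(t)\|_{L^\infty} +
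\|\nabla U(t)\|_{L^2} \le Cn$. Moreover,
\begin{equation}\label{Ugrad}
  \|\nabla U(t)\|_{L^\infty} \,\le\, C\,17^n/T~, \qquad
  \|\nabla U(t)\|_{L^4} \,\le\, CT^{-3/8}~.
\end{equation}
{\bf 3.} There are a function $\Pi$ and a tensor $F$, both of Schwartz
class in $x$, such that
\begin{equation}\label{residual}
  \NN(U) + \nabla\Pi \,=\, \div F~, \qquad
  \|F(t)\|_{L^2} \,\le\, Ce^{-\kappa\sqrt T}~.
\end{equation}
{\bf 4.} For all $x \in \R^2$,
\begin{equation}\label{peak}
  \Bigl|U(x,t) - \frac n4\,e_1\Bigr| \,\le\,
  \frac{Cn\,17^n}{T}\bigl(1+|x|+|t-T|\bigr)~.
\end{equation}
\end{prop}

\noindent{\bf Proof.} At time $0$, the field $U_j$ vanishes outside the
disk $D_j = B(z_j(0),R_j)$, and these disks are nested. Let
$x \in D_j\setminus D_{j+1}$, where $D_{n+1} = \emptyset$. Then
$U_k(x,0) = 0$ for $k > j$, and
$U_k(x,0) = \lambda_k(x-z_k(0))^\perp$ for $k < j$ by \eqref{nested}.
Thus \eqref{rigid} gives
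\[
  U(x,0) \,=\, \dot z_j(0) + \Lambda_{j-1}(x-z_j(0))^\perp + U_j(x,0)~.
\]
The signs in \eqref{orbital} alternate at $t = 0$, so
$|\dot z_j(0)| \le 1/4$. As $\Lambda_{j-1}R_j \le 1/16$, we obtain
$|U(x,0)| \le 2$ and $|\nabla^lU(x,0)| \le CR_j^{-l}$ for $l = 1,2,3$. In
particular, the decreasing rearrangement of $|\nabla U(0)|$ is at most
$C/R_j$ on the interval $[\,|D_{j+1}|,|D_j|\,)$, and it vanishes beyond
$|D_1|$. Summing over these $n$ intervals gives \eqref{U0}.

The second statement follows from the bounds
$\|\nabla^lU_j\|_{L^p} \le CR_j^{2/p-l}$ and $|\dot z_j| \le n/4$,
together with the equation
\begin{equation}\label{Ujeq}
  \partial_tU_j + (\dot z_j\cdot\nabla)U_j \,=\, \Delta U_j~.
\end{equation}

To prove \eqref{residual}, let $U_{<j} = \sum_{k<j}U_k$ and
$E_k = U_k - \lambda_k(x-z_k)^\perp$. By \eqref{Ujeq},
\[
  \NN(U) \,=\, \sum_{j=1}^n\Bigl\{\bigl((U_{<j}-\dot z_j)\cdot\nabla\bigr)U_j
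  + (U_j\cdot\nabla)U_{<j} + (U_j\cdot\nabla)U_j\Bigr\}~.
\]
Fix $j$ and put $y = x-z_j$. Then $U_j = f(|y|,t)y^\perp$ for some
function $f$, and \eqref{rigid} shows that
$U_{<j} - \dot z_j = \Lambda_{j-1}y^\perp + \sum_{k<j}E_k$. The terms
\[
  (y^\perp\cdot\nabla)U_j \,=\, (U_j\cdot\nabla)y^\perp \,=\, -fy~,
  \qquad (U_j\cdot\nabla)U_j \,=\, -f^2y
\]
are gradients of radial Schwartz functions. Hence the equation in
\eqref{residual} holds with
\[
  F \,=\, \sum_{k<j}\bigl(E_k\otimes U_j + U_j\otimes E_k\bigr)~.
\]
For every $j$ we have $t/R_j^2 \le 2\pi^2T^{-1/2} \le 1$, so
Lemma~\ref{heat} applies. Let $k < j$ and $\eta = (x-z_j)/R_j$. If
$|\eta| \le 2$, then $|U_j| \le 1$, and $|E_k| \le Ce^{-\kappa\sqrt T}$
by \eqref{nested}. If $|\eta| \ge 2$, then $|E_k| \le 2+|\eta|$ and
$|U_j| \le Ce^{-\kappa\sqrt T|\eta|^2}$. It follows that
$\|F\|_{L^2} \le Cn^2Te^{-\kappa\sqrt T}$. Since $n \le \log T$, we can
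absorb the prefactor by decreasing $\kappa$.

Finally, $z_{n+1}$ belongs to all the disks $B(z_k,\frac25R_k)$. So
\eqref{rigid} and Lemma~\ref{heat} give
\[
  |U(z_{n+1}(t),t) - \dot z_{n+1}(t)| \,\le\, Cne^{-\kappa\sqrt T}~.
\]
By the last expression in \eqref{orbital},
\[
  \Bigl|\dot z_{n+1}(t) - \frac n4\,e_1\Bigr| \,\le\, n\Lambda_n|t-T|~,
  \qquad |z_{n+1}(t)| \,\le\, n|t-T|~.
\]
Combining these bounds with \eqref{Ugrad}, we obtain \eqref{peak}. \QED

\medskip
To adjust the amplitude, we use the scaling of \eqref{NS}, which
preserves the $L^2$ norm of the velocity. For $0 < a \le 1$ we set
\[
  U^a(x,t) \,=\, aU(ax,a^2t)~, \qquad W_{a,n,T} \,=\, U^a(\cdot,0)~.
\]
By \eqref{U0}, there is a universal constant $C_0 \ge 1$ such that
\begin{equation}\label{Wnorm}
  \|W_{a,n,T}\|_{W^{3,\infty}} \,\le\, C_0a~, \qquad
  \|\nabla W_{a,n,T}\|_{L^{2,q}} \,\le\, C_0an^{1/q}~.
\end{equation}

\begin{cor}\label{amplify}
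There is a universal constant $T_0$ such that, if
$T \ge \max(T_0,17^{4n})$ and $0 < a \le 1$, the plane solution $u$ with
initial data $W_{a,n,T}$ satisfies
\[
  \Bigl\|u(t) - \frac{an}{4}\,e_1\Bigr\|_{L^2(B_1)} \,\le\, 1~,
  \qquad \hbox{whenever } |t - T/a^2| \le 1~.
\]
\end{cor}

\noindent{\bf Proof.} The solution $u$ has finite energy. If $a = 1$,
the difference $w = u-U$ vanishes at $t = 0$, and \eqref{residual} gives
\[
  \frac12\frac{\D}{\D t}\|w\|_{L^2}^2 + \|\nabla w\|_{L^2}^2 \,\le\,
  \|\nabla U\|_{L^\infty}\|w\|_{L^2}^2 + \|F\|_{L^2}\|\nabla w\|_{L^2}~.
\]
Since $17^n \le T^{1/4}$, Gronwall's lemma and \eqref{Ugrad} yield
\[
  \|w(t)\|_{L^2} \,\le\, CT^{1/2}\exp\bigl(CT^{1/4} - \kappa T^{1/2}\bigr)~,
  \qquad 0 \le t \le 2T~.
\]
For general $a$, the same bound holds for $u-U^a$ on $[0,2T/a^2]$, by
scaling. On the other hand, \eqref{peak} shows that
$|U^a - \frac{an}{4}e_1| \le CT^{-3/4}\log T$ when $|x| \le 1$ and
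$|t-T/a^2| \le 1$. Both errors tend to zero as $T \to \infty$. \QED

\section{Superposition of distant flows}\label{sec3}

Let $P$ be the Leray projection in $\R^2$, and let $\OO_t$ be the kernel
of $e^{t\Delta}P$. This kernel is divergence-free and satisfies the
classical bounds
\begin{equation}\label{kernel}
  |\nabla^l\OO_t(x)| \,\le\, C(\sqrt t+|x|)^{-2-l}~, \qquad l = 0,1~.
\end{equation}
A mild solution in the plane is a solution of the integral equation
\begin{equation}\label{mild}
  \bar u(t) \,=\, e^{t\Delta}u_0 - \int_0^te^{(t-s)\Delta}P\div
  (\bar u\otimes\bar u)(s)\dd s~,
\end{equation}
in which the derivative acts on the kernel. For $y \in \R^2$, we use the
weighted norm
\[
  |f|_y \,=\, \sup_{x\in\R^2}\,(1+|x-y|)^{-1/2}|f(x)|~.
\]

\begin{lem}\label{local}
Let $\bar u,\bar u'$ be plane solutions whose initial data have norm at
most $M$ in $W^{1,\infty}$. For all $y \in \R^2$ and $0 \le t \le \tau$,
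\[
  |\bar u(t)-\bar u'(t)|_y \,\le\, C(M,\tau)\,|u_0-u_0'|_y~.
\]
\end{lem}

\noindent{\bf Proof.} For any kernel $k$ we have
$|k*f|_y \le |f|_y\int(1+|x|)^{1/2}|k(x)|\dd x$. For $t \le \tau$, this
integral is at most $C(\tau)$ if $k = G_t$, and at most
$C(\tau)t^{-1/2}$ if $k = \nabla\OO_t$. Both solutions are bounded by
\eqref{linear}, so their difference $w$ satisfies
\[
  |w(t)|_y \,\le\, C(M,\tau)\Bigl(|w(0)|_y +
  \int_0^t(t-s)^{-1/2}|w(s)|_y\dd s\Bigr)~.
\]
The singular form of Gronwall's lemma gives the result. \QED

\medskip
We now construct the solution in an exterior domain $\Omega$. Let $u_0$
be admissible, with $\|u_0\|_{W^{3,\infty}} \le M$. Differentiating
\eqref{mild} and applying the same Gronwall lemma, we find
$\|\bar u(t)\|_{W^{3,\infty}} \le C(M,\tau)$ on $[0,\tau]$. With
$H = \bar u\otimes\bar u$, we also have
\begin{equation}\label{dtu}
  \partial_t\bar u \,=\, \Delta\bar u - e^{\Delta}P\div H +
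  \int_0^1e^{s\Delta}P\div\Delta H\dd s~.
\end{equation}
The last two terms are convolutions of $H$ and $\Delta H$ with
integrable kernels, so $\partial_t\bar u$ is bounded too.

Write $\bar u = \nabla^\perp\psi$ with $\psi(0,t) = 0$, and set
\[
  \tilde u \,=\, \nabla^\perp\bigl(\chi(2x)\psi\bigr)~, \qquad
  g \,=\, \NN(\tilde u) - \NN(\bar u)~.
\]
Then $\tilde u$ vanishes near the obstacle, $\tilde u = \bar u$ outside
$B_\rho$, and $\tilde u(0) = u_0$. The field $g$ is bounded and
supported in $\overline{B_\rho}$. Since $\NN(\bar u)$ is a gradient,
$u = \tilde u+v$ solves \eqref{NS} if and only if
\begin{equation}\label{veq}
  \NN(v) + (\tilde u\cdot\nabla)v + (v\cdot\nabla)\tilde u + \nabla\pi
  \,=\, -g~, \qquad \div v \,=\, 0~,
\end{equation}
with $v = 0$ on $\partial\Omega$ and $v(0) = 0$. This is the
two-dimensional Navier-Stokes system with a square integrable force and
with linear terms whose coefficients are bounded. The classical energy
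method \cite[Chapter~III]{Te} gives a unique solution in
$C^0([0,\tau];L^2)\cap L^2(0,\tau;H^1_0)$, and standard regularity
theory shows that it is bounded in $H^1\cap L^\infty$ on $[0,\tau]$. This
yields the solution in the class \eqref{class}. If $\Omega = \R^2$, we
simply set $\tilde u = \bar u$ and $v = 0$.

\begin{lem}\label{compact}
Let $\mathcal{A}_M$ be the set of admissible fields with norm at most
$M$ in $W^{3,\infty}$, equipped with locally uniform convergence. The map
$u_0 \mapsto v$ is continuous from $\mathcal{A}_M$ to
$C^0([0,\tau];L^2(\Omega)^2)$. Moreover
$\|v(t)\|_{L^2(|x|>r)} \to 0$ as $r \to \infty$, uniformly for
$u_0 \in \mathcal{A}_M$ and $t \in [0,\tau]$.
\end{lem}

\noindent{\bf Proof.} Let $u_0^k \to u_0$ in $\mathcal{A}_M$. By
Lemma~\ref{local} and interpolation, $\bar u^k \to \bar u$ in
$C^2_{\rm loc}$, uniformly on $[0,\tau]$. By \eqref{dtu}, the time
derivatives converge locally uniformly, and so $g^k \to g$ uniformly.
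The energy estimate for $w = v^k-v$ and Ladyzhenskaya's inequality give
\[
  \frac{\D}{\D t}\|w\|_{L^2}^2 \,\le\,
  C\bigl(1+\|\nabla v\|_{L^2}^2\bigr)\|w\|_{L^2}^2 +
  C\bigl\||\tilde u^k-\tilde u|\,|v|\bigr\|_{L^2}^2 + \|g^k-g\|_{L^2}^2~.
\]
The last two terms tend to zero in $L^1(0,\tau)$ by dominated
convergence, which proves continuity. Since $\mathcal{A}_M$ is compact,
the fields $v(t)$ form a compact subset of $L^2(\Omega)^2$. The second
claim follows. \QED

\begin{prop}\label{glue}
Let $(W_k)$ be a sequence of smooth, compactly supported, divergence-free
fields that is bounded in $W^{3,\infty}$. Let $u_k$ be the plane solution
with initial data $W_k$, and let $\tau_k > 0$. Given $\Omega$ and
$\alpha$, there are points $y_k$ with $|y_k| \to \infty$ and with the
following properties. The fields $W_k(\cdot-y_k)$ have disjoint supports,
their sum $v_0$ is smooth and admissible, and the solution with initial
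data \eqref{init} satisfies
\[
  \|u(\cdot+y_k,t) - u_k(t)\|_{L^2(B_1)} \,\le\, 1~, \qquad
  0 \le t \le \tau_k~.
\]
\end{prop}

\noindent{\bf Proof.} Take $\ell_k \ge k+2\rho$ such that $W_k$ is
supported in $B_{\ell_k}$. Choose the points $y_k$ so that
$|y_k| \ge 2\ell_k$ and the disks $B(y_k,\ell_k)$ are disjoint. Then
$u_0$ and all the $W_k$ have norm at most $M$ in $W^{3,\infty}$, where
$M$ does not depend on these choices.

The difference $u_0 - W_k(\cdot-y_k)$ is bounded by $|\alpha|/\ell_k$ in
$B(y_k,\ell_k)$, and by $2M$ elsewhere. Its norm $|\cdot|_{y_k}$ is
therefore at most $(|\alpha|+2M)\ell_k^{-1/2}$. If $\ell_k$ is large
enough, depending only on $\Omega,\alpha,M,\tau_k$, then
Lemmas~\ref{local} and \ref{compact} give
\[
  \|\bar u(\cdot+y_k,t)-u_k(t)\|_{L^2(B_1)} \,\le\, \frac12~, \qquad
  \|v(t)\|_{L^2(B(y_k,1))} \,\le\, \frac12~,
\]
for $t \le \tau_k$. Since $u = \bar u+v$ in $B(y_k,1)$, the proof is
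complete. \QED

\section{Logarithmic growth of the velocity}\label{sec4}

Suppose that $0 < a_k \le 1$ and $T_k \ge \max(T_0,17^{4n_k})$. Set
$t_k = T_k/a_k^2$, and apply Proposition~\ref{glue} with
$W_k = W_{a_k,n_k,T_k}$ and $\tau_k = t_k+1$. By
Corollary~\ref{amplify}, the resulting solution satisfies
\begin{equation}\label{lower}
  \|u(t)\|_{L^\infty(\Omega)} \,\ge\,
  \frac{1}{\sqrt\pi}\,\|u(t)\|_{L^2(B(y_k,1))} \,\ge\,
  \frac{a_kn_k}{4} - 2~, \qquad |t-t_k| \le 1~.
\end{equation}
Both lower bounds now follow from a choice of parameters.

\medskip\noindent{\bf Proof of Theorem~\ref{main}.} Let
$a = \epsilon/C_0$. For every sufficiently large integer $k$, take
\[
  a_k \,=\, a~, \qquad T_k \,=\, a^2k~, \qquad
  n_k \,=\, \Bigl\lfloor\frac{\log T_k}{4\log17}\Bigr\rfloor~,
\]
so that $t_k = k$. The supports are disjoint, so \eqref{Wnorm} gives
$\|v_0\|_{W^{3,\infty}} \le \epsilon$. We use \eqref{lower} with
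$k = \lfloor t\rfloor$. Since $16\log17 < 50$, we obtain
$\|u(t)\|_{L^\infty} \ge \frac{a}{50}\log t$ for all large $t$. \QED

\begin{rem}{\rm
One can also let $a_k$ tend to zero as slowly as desired, with
$a_k \ge k^{-1/4}$ and $T_k = a_k^2k$. Then $v_0$ tends to zero at
infinity, and the maximal speed exceeds any prescribed function
$o(\log t)$ at all large times.}
\end{rem}

\noindent{\bf Proof of Theorem~\ref{sharp}.} We begin with the second
statement. Let $\epsilon_k = 2^{-k}\epsilon'$ for $k \ge 1$, and take
\[
  a_k \,=\, \epsilon_kn_k^{-1/q}~, \qquad T_k \,=\, 17^{4n_k}~.
\]
The quasinorm of $L^{2,q}$ is equivalent to a norm. So, if $\epsilon'$
is small, \eqref{Wnorm} gives the required bound on $v_0$ for any choice
of the integers $n_k$. Also $v_0$ tends to zero at infinity, because
$a_k \to 0$. For fixed $k$, the ratio $(\log t_k)/n_k$ tends to
$4\log17 < 12$ as $n_k \to \infty$. Since $q > 1$, we can choose $n_k$ so
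large that $T_k \ge T_0+k$ and
\[
  \frac{a_kn_k}{4}-2 \,\ge\, \frac{\epsilon_k}{8}\,n_k^{1-\frac1q}
  \,\ge\, \frac{\epsilon_k}{96}\,(\log t_k)^{1-\frac1q}
  \,\ge\, \delta(t_k)(\log t_k)^{1-\frac1q}~.
\]
We conclude by \eqref{lower}.

We turn to \eqref{upper}, and we allow constants to depend on $q$. The
vorticity solves $\partial_t\omega + u\cdot\nabla\omega = \Delta\omega$.
The solution operator of this linear equation is a contraction in $L^1$
and in $L^\infty$. It also maps $L^1$ to $L^\infty$ with norm at most
$C/t$, for any bounded divergence-free drift, see \cite{CL}. By
interpolation,
\begin{equation}\label{omega}
  \|\omega(t)\|_{L^{2,q}} + t^{1/2}\|\omega(t)\|_{L^\infty} \,\le\, Cm~.
\end{equation}
Fix $t > 0$ and $\tau \ge t$. As $\Delta u = \nabla^\perp\omega$, we have
\[
  u - e^{\tau\Delta}u \,=\, -\int_0^\tau e^{s\Delta}\nabla^\perp\omega\dd s
  \,=\, K_\tau*\omega~, \qquad
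  K_\tau(x) \,=\, \frac{x^\perp}{2\pi|x|^2}\,e^{-|x|^2/(4\tau)}~.
\]
The part of $K_\tau$ in $|x| \le \sqrt t$ has $L^1$ norm at most
$\sqrt t$. The remaining part has norm at most $C(1+\log(\tau/t))^{1/q'}$
in $L^{2,q'}$, where $1/q' = 1-1/q$. So \eqref{omega} and H\"older's
inequality give
\begin{equation}\label{high}
  \|u(t)-e^{\tau\Delta}u(t)\|_{L^\infty} \,\le\,
  Cm\bigl(1+\log(\tau/t)\bigr)^{1-\frac1q}~.
\end{equation}

For the low frequencies, we apply $e^{\tau\Delta}$ to \eqref{mild}. The
kernel is divergence-free, so we may replace $u\otimes u$ by
$u\otimes u - \frac12|u|^2\,{\rm Id}$, whose divergence is
$\omega u^\perp$. An integration by parts, justified by \eqref{kernel},
gives
\[
  e^{\tau\Delta}u(t) \,=\, e^{(\tau+t)\Delta}u_0 -
  \int_0^t\OO_{\tau+t-s}*(\omega u^\perp)(s)\dd s~.
\]
Since $\|\OO_s\|_{L^{2,q'}} \le Cs^{-1/2}$, it follows that
\begin{equation}\label{low}
  \|e^{\tau\Delta}u(t)\|_{L^\infty} \,\le\, \|u_0\|_{L^\infty} +
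  \frac{C_1mt}{\sqrt\tau}\,\sup_{s\le t}\|u(s)\|_{L^\infty}~.
\end{equation}
We choose $\tau = t+(2C_1mt)^2$ and add \eqref{high} and \eqref{low}.
The result is
\[
  \|u(t)\|_{L^\infty} \,\le\, \|u_0\|_{L^\infty} +
  \frac12\sup_{s\le t}\|u(s)\|_{L^\infty} +
  Cm\bigl(\log(2+m^2t)\bigr)^{1-\frac1q}~.
\]
The right-hand side is nondecreasing in $t$, and \eqref{upper} follows.
\QED

\section{A screening estimate}\label{sec5}

A function with a given Dirichlet integral can vanish on the obstacle
and still have a mean of order $\sqrt{\log L}$ on a disk of radius $L$.
We show here that a Navier-Stokes flow cannot maintain such a profile
for a time of order $L$. For steady flows, estimates of this type are
proved in \cite{GKR} using the maximum principle for the Bernoulli
pressure. That tool is not available in our setting. We use instead a
monotone weight, in the spirit of Morawetz, applied to the quantity
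$|\partial_2u_1|$. From now on, $u$ is extended by zero inside the
obstacle.

\begin{prop}\label{screen}
Let $\Omega$ be a smooth exterior domain, and let $M > 0$. There is a
constant $b_* = b_*(\Omega,M)$ with the following property. Let $u$ be
the solution with initial data \eqref{init}, where $v_0$ is admissible,
smooth, and compactly supported. Let $t_0 > 0$, $L \ge 20\rho$, and
$b > 0$, and assume that
\begin{equation}\label{hyp}
  \|\nabla u(t)\|_{L^2} \,\le\, M~, \qquad
  \Bigl|\frac{1}{|B_{2L}|}\int_{B_{2L}}u(x,t)\dd x - be_1\Bigr| \,\le\, 1~,
\end{equation}
for all $t \in J = [t_0,t_0+L]$. Then $b \le b_*$.
\end{prop}

\noindent{\bf Proof.} The solution is a finite-energy perturbation of
the truncated Oseen vortex, as in \cite{GM}. It is thus smooth and
bounded on $\Omega\times J$, and $\partial_tu$, $\nabla^2u$, $\nabla p$
belong to $L^2(\Omega)$. We use these facts only qualitatively. All
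constants below depend only on $M$, on $\Omega$, and on the fixed cut-off
$\chi$. We write $\Omega' = \{|x| > 3\rho\}$. Since $u$ vanishes on the
obstacle, Poincar\'e's inequality on dyadic disks gives
\begin{equation}\label{poinc}
  \|u\|_{L^2(B_r)} \,\le\, Cr\log(2+r)~, \qquad r \ge 1~.
\end{equation}

\medskip\noindent{\it Step 1: second derivatives.} The vorticity equation
implies
\[
  \frac12\frac{\D}{\D t}\|\chi\omega\|_{L^2}^2 +
  \|\nabla(\chi\omega)\|_{L^2}^2 \,=\,
  \int\omega^2\bigl(|\nabla\chi|^2 + \chi\,u\cdot\nabla\chi\bigr)\dd x~.
\]
As $u$ is bounded in $L^4(B_{2\rho})$, the right-hand side is at most
$C(1+\|\chi\omega\|_{L^4}) \le C(1+\|\nabla(\chi\omega)\|_{L^2}^{1/2})$.
We integrate over $J$, and we use interior elliptic estimates for the
equation $\Delta u = \nabla^\perp\omega$. This gives
\begin{equation}\label{H2}
  \int_J\|\nabla^2u(t)\|_{L^2(\Omega')}^2\dd t \,\le\, CL~.
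\end{equation}

\medskip\noindent{\it Step 2: the pressure.} By the theorem of Coifman,
Lions, Meyer, and Semmes \cite{CLMS}, the function $\det\nabla u$ belongs
to the Hardy space $\mathcal{H}^1(\R^2)$, with norm at most
$C\|\nabla u\|_{L^2}^2$. Hence the equation $\Delta p_0 = 2\det\nabla u$
has a solution in $\R^2$ such that
\begin{equation}\label{hardy}
  \|\nabla^2p_0\|_{L^1} + \|\nabla p_0\|_{L^2} \,\le\, C~.
\end{equation}
The pressure $p$ satisfies the same equation in $\Omega$. So
$S = \nabla(p_0-p)$ is a square integrable harmonic gradient, and
$S_1-\I S_2$ is a holomorphic function of $z = x_1+\I x_2$ which is
$O(|z|^{-2})$ at infinity. The Cauchy-Pompeiu formula for
$\chi z(S_1-\I S_2)$ shows that $S = \KK S$ in $\Omega'$, where the
operator $\KK$ is defined by
\[
  \bigl((\KK X)_1-\I(\KK X)_2\bigr)(z) \,=\, \frac{1}{\pi z}\int_{\R^2}
  \frac{z'\,\bar\partial\chi(z')}{z-z'}\,(X_1-\I X_2)(z')\dd x'~.
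\]
The kernel is smooth and is supported in $\rho \le |z'| \le 2\rho$. Since
$S = \NN(u)+\nabla p_0$, we can write $S = \partial_th+k$ in $\Omega'$,
where
\[
  h \,=\, \KK u~, \qquad
  k \,=\, \KK\bigl((u\cdot\nabla)u-\Delta u+\nabla p_0\bigr)~.
\]
Both fields are harmonic. Integrating by parts in the term that contains
$\Delta u$, we find
\begin{equation}\label{hk}
  |\nabla^lh| + |\nabla^lk| \,\le\, C|x|^{-2-l} \quad \hbox{in } \Omega'~,
  \qquad l = 0,1,2~.
\end{equation}

\medskip\noindent{\it Step 3: a differential inequality.} Let
$\LL = \partial_t+u\cdot\nabla-\Delta$ and $f = u_1-h_1$. We have
$\LL u_1 = S_1-\partial_1p_0$. Moreover
$\LL\partial_2u_1 = \partial_2\LL u_1$, because
$\partial_2u\cdot\nabla u_1 = \partial_2u_1\div u = 0$. Therefore, in
$\Omega'$,
\[
  \LL f \,=\, k_1-\partial_1p_0-u\cdot\nabla h_1~, \qquad
  \LL\partial_2f \,=\, \partial_2k_1-\partial_1\partial_2p_0 -
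  u\cdot\nabla\partial_2h_1~.
\]
By \eqref{poinc}, \eqref{hardy}, and \eqref{hk},
\[
  \|\nabla f\|_{L^2(\Omega')} + \|\LL f\|_{L^2(\Omega')} +
  \|\LL\partial_2f\|_{L^1(\Omega')} \,\le\, C~.
\]
Using \eqref{hk}, fix a constant $K$ such that $|h| \le K-1$ in
$\Omega'$. Let $\beta : \R \to [0,1]$ be smooth, equal to $0$ on
$(-\infty,K]$ and to $1$ on $[K+1,\infty)$, and define
\[
  Q \,=\, |\partial_2f|\,\beta(f)~.
\]
Kato's inequality $\LL|\partial_2f| \le |\LL\partial_2f|$ and the product
rule give, in the sense of distributions,
\[
  \LL Q \,\le\, \Sigma \,:=\, |\LL\partial_2f| +
  C|\nabla f|\bigl(|\LL f|+|\nabla f|^2+|\nabla^2f|\bigr)~.
\]
In $\Omega'$ we have
$\|\nabla f\|_{L^3}^3 \le C\|\nabla f\|_{L^2}^2\|\nabla f\|_{H^1}$.
Together with \eqref{H2}, this shows that
\begin{equation}\label{source}
  \|Q(t)\|_{L^2(\Omega')} \,\le\, C~, \qquad
  \int_J\int_{\Omega'}\Sigma\dd x\dd t \,\le\, CL~.
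\end{equation}

\medskip\noindent{\it Step 4: the monotone weight.} Set
\[
  \varphi(x) \,=\, \theta(x_1)\zeta(x)~, \qquad
  \theta(x_1) \,=\, \frac{1}{1+e^{x_1}}~, \qquad
  \zeta(x) \,=\, \chi(x/3)\bigl(1-\chi(\rho x/L)\bigr)~.
\]
The function $\zeta$ is supported in $3\rho \le |x| \le 2L$, and it
equals $1$ for $6\rho \le |x| \le L$. We have $\theta' < 0$ and
$|\theta''| \le |\theta'|$. Where $Q \ne 0$, we also have
$u_1-1 \ge f-K \ge 0$. At such points,
\[
  u\cdot\nabla\varphi+\Delta\varphi \,\le\, -|\theta'|\,\zeta\,(f-K) +
  C(1+|u|)\bigl(L^{-1}\mathbf{1}_{B_{2L}} + \mathbf{1}_{B_{6\rho}}\bigr)~.
\]
By \eqref{hyp} and Poincar\'e's inequality,
$\|u\|_{L^2(B_{2L})} \le CL(1+b)$. By \eqref{source},
$0 \le \int\varphi Q\dd x \le CL$. We now multiply the inequality
$\LL Q \le \Sigma$ by $\varphi$ and integrate over $\Omega'\times J$.
Using these bounds and \eqref{source}, we obtain
\begin{equation}\label{flux}
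  \frac1L\int_J\int_{\Omega'}|\theta'|\,\zeta\,
  |\partial_2\Gamma(f)|\dd x\dd t \,\le\, C(1+b)~,
\end{equation}
where $\Gamma(s) = \int_K^s(\sigma-K)\beta(\sigma)\dd\sigma$. The
function $\Gamma$ is nondecreasing, and
$\Gamma(s) \ge \frac12(s-K)_+^2-\frac12$.

Fix $t \in J$ and $x_1 \in [6\rho,7\rho]$. On the vertical segment
$I = \{x_1\}\times[-L/2,L/2]$ we have $\zeta = 1$ and
$|\theta'| \ge 1/C$. By the trace and Poincar\'e inequalities in their
scale-invariant form, the means of $u$ over $I$ and over $B_{2L}$ differ
by at most $C$. Hence $\max_If \ge b-C$. On the other hand, the mean of
$u$ over $\{x_1\}\times[-1,1]$ is bounded by $C$, in view of
\eqref{poinc} and the trace inequality. Hence $\min_If \le C$. It follows
that
\[
  \int_I|\partial_2\Gamma(f)|\dd x_2 \,\ge\, \Gamma(b-C)-\Gamma(C)~.
\]
Inserting this into \eqref{flux}, we get $(b-C)_+^2 \le C(1+b)$, which
bounds $b$. \QED

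\section{Long-time behavior of generic solutions}\label{sec6}

We now send a system of nested vortices across the origin. If
$X = \nabla^\perp\Psi$ with $\Psi(0) = 0$, we denote by
$\CC X = \nabla^\perp(\chi\Psi)$ its truncation. This field vanishes on
$B_\rho$ and equals $X$ outside $B_{2\rho}$.

Fix a smooth, compactly supported field $v_* \in Y$, a speed $b > 0$, and
an integer $n \ge 4b$. Set $a = 4b/n$. For $T \ge 17^{4n}$, let $u$ be
the solution with initial data \eqref{init}, where
\begin{equation}\label{pert}
  v_0 \,=\, v_* + \CC W_{a,n,T}~.
\end{equation}
By \eqref{Wnorm} with $q = 2$,
\begin{equation}\label{close}
  \|v_0-v_*\|_Y \,\le\, C_\chi\,b\,n^{-1/2}~,
\end{equation}
where $C_\chi$ depends only on the cut-off. We shall let $T \to \infty$
with all other parameters fixed, and the constants below may depend on
everything except $T$. We write
\[
  t_* \,=\, T/a^2~, \qquad Z(x) \,=\, \alpha\chi(x/T)\Theta_0(x)~.
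\]
The field $Z$ carries the circulation at infinity. It satisfies
$|\nabla^lZ| \le C(T+|x|)^{-1-l}$ for $l \le 2$, and $(Z\cdot\nabla)Z$ is
a gradient. By \eqref{peak},
\begin{equation}\label{stream}
  |U^a(x,t)+Z(x)-be_1| \,\le\, \frac CT\bigl(1+|x|+|t-t_*|\bigr)~,
  \qquad 0 \le t \le 2t_*~.
\end{equation}

\begin{lem}\label{track}
Let $0 \le t \le 2t_*$.\\[1mm]
{\bf 1.} If $\Omega = \R^2$, then
$\|u(t)-U^a(t)-Z\|_{L^2}^2 \le C\log T$.\\[1mm]
{\bf 2.} If $\Omega$ is an exterior domain and
$\sup_{s\ge0}\|\nabla u(s)\|_{L^2} \le M$, then
$\|u(t)-U^a(t)-Z\|_{L^2(\R^2)}^2 \le CT$, where $C$ also depends on $M$.
\end{lem}

\noindent{\bf Proof.} In the plane, let $A = U^a+Z$ and $w = u-A$. Then
$\|w(0)\|_{L^2}^2 \le C\log T$ and $\|\nabla A\|_{L^\infty} \le C/T$. Up
to a gradient, $\NN(A)$ is the sum of the rescaled residual in
\eqref{residual} and of the field
\[
  (U^a\cdot\nabla)Z + (Z\cdot\nabla)U^a - \Delta Z~.
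\]
By Proposition~\ref{block}, this field has $L^2$ norm at most $C/T$. The
energy estimate thus reads
\begin{equation}\label{en}
  \frac{\D}{\D t}\|w\|_{L^2}^2 \,\le\, \frac CT\bigl(1+\|w\|_{L^2}^2\bigr)~,
\end{equation}
and the first claim follows.

In an exterior domain we take $A = \CC U^a+Z$, so that $w = u-A$ vanishes
on $\partial\Omega$. By Proposition~\ref{block}, the truncation changes
$A$, $\nabla A$, and $\NN(A)$ by fields that are supported in
$\overline{B_{2\rho}}$ and bounded uniformly in $T$. This adds the term
$C(1+\|w\|_{L^2(B_{2\rho})}^2)$ to the right-hand side of \eqref{en}.
That term is bounded, because $\|u\|_{L^2(B_{2\rho})} \le CM$ by
Poincar\'e's inequality. Gronwall's lemma gives the second claim. \QED

\medskip\noindent{\bf Proof of Theorem~\ref{generic}.} Assume first that
$\Omega = \R^2$. For any $v_0 \in Y$, estimate \eqref{omega} with $q = 2$
and the Calder\'on-Zygmund inequality give
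\begin{equation}\label{L4}
  \|\nabla u(t)\|_{L^4} \,\le\, Ct^{-1/4}\|\omega_0\|_{L^2}~.
\end{equation}
For $\xi \in \mathbb{Q}^2\setminus\{0\}$ and an integer $m \ge 1$, let
\[
  \mathcal{G}_{\xi,m} \,=\, \bigl\{v_0 \in Y \,\big|\,
  |u(0,t)-\xi| < 1/m \hbox{ for some } t > m\bigr\}~.
\]
This set is open by Lemma~\ref{local}. To prove that it is dense, we may
rotate the coordinates and assume that $\xi = be_1$. Given $v_*$ as
above, we fix $n$ so large that the right-hand side of \eqref{close} is
as small as we wish. For the data \eqref{pert}, the norm
$\|\omega_0\|_{L^2}$ is bounded uniformly in $T$. So \eqref{L4} and
\eqref{Ugrad} show that $w = u(t_*)-U^a(t_*)-Z$ satisfies
$\|\nabla w\|_{L^4} \le CT^{-1/4}$. By Lemma~\ref{track} and the
Gagliardo-Nirenberg inequality,
\[
  \|w\|_{L^\infty} \,\le\, C\|w\|_{L^2}^{1/3}\|\nabla w\|_{L^4}^{2/3}
  \,\le\, C\Bigl(\frac{\log T}{T}\Bigr)^{1/6}~.
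\]
In view of \eqref{stream}, $u(0,t_*) \to \xi$ as $T \to \infty$. Thus
$v_0 \in \mathcal{G}_{\xi,m}$ for large $T$, which proves density.

By Baire's theorem, the intersection of all the sets
$\mathcal{G}_{\xi,m}$ is a dense $G_\delta$. If $v_0$ belongs to it,
every $\xi \in \R^2$ is the limit of $u(0,t_k)$ along some sequence
$t_k \to \infty$. By \eqref{L4} and Morrey's inequality, the convergence
is uniform on compact sets.

Assume now that $\Omega$ is an exterior domain. For an integer $M \ge 1$,
let
\[
  \mathcal{G}_M \,=\, \bigl\{v_0 \in Y \,\big|\,
  \|\nabla u(t)\|_{L^2(\Omega)} > M \hbox{ for some } t \ge 0\bigr\}~.
\]
By Lemmas~\ref{local} and \ref{compact}, the map $v_0 \mapsto u(t)$ is
continuous from $Y$ to $L^2_{\rm loc}$. The Dirichlet integral is lower
semicontinuous for that topology, so $\mathcal{G}_M$ is open.

To prove density, take $b = b_*(\Omega,M)+1$. Given $v_*$, we again fix
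$n$ so that the right-hand side of \eqref{close} is small. Suppose that
the field \eqref{pert} does not belong to $\mathcal{G}_M$, and set
$L = T^{3/4}$. For $t \in [t_*,t_*+L]$, Lemma~\ref{track} and
\eqref{stream} give
\[
  \Bigl|\frac{1}{|B_{2L}|}\int_{B_{2L}}u(x,t)\dd x - be_1\Bigr|
  \,\le\, C\Bigl(\frac{T^{1/2}}{L}+\frac LT\Bigr) \,\le\, CT^{-1/4}~.
\]
For large $T$ this contradicts Proposition~\ref{screen}. Hence
$\mathcal{G}_M$ is dense, and the intersection of these sets is a dense
$G_\delta$ on which $\sup_{t\ge0}\|\nabla u(t)\|_{L^2} = \infty$.

Finally, $\|\nabla u(t)\|_{L^2}$ is bounded on every finite time
interval. Indeed $\|\nabla\bar u(t)\|_{L^2} \le \|\omega_0\|_{L^2}$, and
the solution $v$ of \eqref{veq} is bounded in $H^1$ on such intervals.
The Dirichlet integral is therefore unbounded as $t \to \infty$. \QED

\end{document}
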